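# A short proof of the Game of Thrones regret bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bistritz and Leshem proved that their fully distributed "Game of Thrones" algorithm for multi-player bandits has expected regret $O(\log^{1+\delta}T)$. We give a short, self-contained proof for the same algorithm, with the same bound and a closed-form condition on the parameter $\varepsilon$. The proof uses no spanning trees and no mixing times. Its main step is to balance probability flow across the set of states that contain a given partial matching.

## 1. Known results and what is new

Bistritz and Leshem introduced the Game of Thrones (GoT) algorithm in [1], adapting the content/discontent dynamics of Marden, Young and Pao [3]. They proved a regret bound $O(\log^{2+\delta}T)$. The main theorem of [2] (Theorem III.1 in the arXiv numbering) gives $O(\log^{1+\delta}T)$ for a refined version of the algorithm.

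I know of no proof of this theorem simpler than the original. Later analyses of related dynamics, such as [6, 7], also rest on spanning-tree arguments, directly or through [3]. Different algorithms achieve $O(\log T)$ regret for bounded rewards by encoding messages in deliberate collisions [9, 10], but those results say nothing about GoT. See [8] for a survey.

The contribution of this paper is a simpler proof of the theorem of [2].

| Task | Proof in [2] | This proof |
|---|---|---|
| The optimum has stationary mass above $1/2$ | Tree formula [4], construction of a heaviest tree, classification of all other trees | Flow balance and an induction on matchings |
| The optimum wins the vote | Mixing-time bound, Markov chain Chernoff bound [5], a second Chernoff argument to join phases | One martingale |
| Estimation errors are harmless | Perturbation lemma for assignments, separate bounds on sample counts and sample means | Continuity and one i.i.d. tail bound |

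The new proof also gives a closed-form condition on $\varepsilon$, whereas the condition in [2] contains unevaluated counts of spanning trees.

The general tools are classical. Flow balance across a cut appears in [13], and turning occupation times into martingales is the method of [14]. Tree-free approaches to other perturbed chains include [11, 12]. The route to the optimum through the all-discontent state comes from [3], and its realization by collisions comes from [2]. The new ingredient is the induction that proves (5) below.

Besides elementary facts about finite Markov chains, we use only the **Azuma–Hoeffding inequality** [15]: if $S$ is a sum of at most $L$ martingale differences, each at most $G$ in absolute value, then $\mathbb P(S\le -s)\le e^{-s^2/(2LG^2)}$ for $s>0$.

## 2. The model, the algorithm and the theorem

There are $N$ players and $M\ge N$ arms. We assume $M\ge2$, since otherwise the regret is zero. At each turn, every player chooses an arm. Player $n$ receives $r_{n,i}(t)$ if she is alone on arm $i$, and receives $0$ in a collision. She sees only her own actions and rewards.

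The sequences $(r_{n,i}(t))_t$ are mutually independent. Each is i.i.d., with a continuous distribution and mean $\mu_{n,i}>0$. Thus a zero reward almost surely identifies a collision. We assume that each moment generating function is finite near $0$. This follows, by summing the exponential series, from the Bernstein condition assumed in [2]:
$$\mathbb E|r-\mu|^k\le\tfrac12k!\,\sigma^2b^{k-2}\qquad(k\ge3).$$

For an action profile $a$, let $J(a)$ be the sum of $\mu_{n,a_n}$ over the players who do not collide. Assume that $J$ has a unique maximizer $a^*$, and put $J_1=J(a^*)$. The profile $a^*$ has no collision, since moving a colliding player to an empty arm would increase $J$. The actions at a turn are independent of that turn's rewards, so the expected regret is
$$\bar R(T)=\sum_{t\le T}\mathbb E\,[J_1-J(a(t))].\tag{1}$$

**The algorithm** (Algorithm 1 of [2]). The parameters are positive integers $c_1,c_2,c_3$ and reals $\delta>0$, $c>0$, $0<\varepsilon<1$. Put $\theta=\varepsilon^c$. Epoch $k=1,2,\dots$ has three phases.

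1. *Exploration*, for $\lceil c_1k^\delta\rceil$ turns. The players choose arms independently and uniformly. Player $n$ then sets $u_{n,i}$ to the average of her collision-free rewards from arm $i$ in all exploration phases so far.

2. *GoT*, for $\lceil c_2k^\delta\rceil$ turns. Each player is either *discontent* or *content with* some arm. A discontent player chooses a uniform arm. A content player stays on her arm with probability $1-\theta$, and otherwise deviates to a uniform other arm. Then:
   - a player who collides becomes discontent;
   - a content player who stayed and did not collide remains content with her arm;
   - any other player $n$, alone on arm $i$, tosses a coin. She becomes content with $i$ with probability
   $$q_{n,i}=\frac{u_{n,i}}{u_{n,\max}}\,\varepsilon^{\,u_{n,\max}-u_{n,i}},\qquad u_{n,\max}=\max_j u_{n,j},$$
   and is otherwise discontent.

3. *Exploitation*, for $c_32^k$ turns. Each player plays the arm with which she most often ended a turn content, counted over the GoT phases of epochs $\lceil k/2\rceil,\dots,k$.

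In [2], each GoT phase starts with every player content with an arm that is random or taken from an earlier phase. Our proof allows any initialization. It also allows any convention for a GoT phase in which some estimate is undefined or nonpositive.

Write $\mu_{n,\max}=\max_i\mu_{n,i}$, and set
$$\Gamma=\sum_n\mu_{n,\max}-J_1\ge0,\qquad \Delta=J_1-\max_{a\ne a^*}J(a)>0,\qquad \rho=\prod_n\frac{\mu_{n,a_n^*}}{\mu_{n,\max}}\in(0,1].$$
We take $c>\Gamma$. This is the condition of [2, Theorem V.6], stated for the true means (see Section 5).

**Theorem.** *Fix any positive integers $c_1,c_2,c_3$, any $\delta>0$ and any $c>\Gamma$. Let $\varepsilon>0$ be small enough that*
$$M^{8N^2}\left(\varepsilon^{c-\Gamma}+\varepsilon^{\Delta}\right)<\rho/2.\tag{2}$$
*Then, for all sufficiently large $T$,*
$$\bar R(T)\le4\Big(\max_{n,i}\mu_{n,i}\Big)(c_1+c_2)\,N\,\log_2^{1+\delta}\!\Big(\frac T{c_3}+2\Big).$$

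## 3. The stationary distribution

Fix a positive matrix $u$. After a GoT turn, record the set of pairs $(n,i)$ such that player $n$ is content with arm $i$. Content players did not collide, so this set is a partial matching of players to arms. These matchings form a Markov chain with at most $(M+1)^N$ states. Denote its transition matrix by $P=P_u$.

Call a matching *full* if it has $N$ pairs, and define
$$w(x)=\prod_{(n,i)\in x}q_{n,i},\qquad w(\varnothing)=1.$$

**Lemma.** *Let $\theta\le1/2$. For every stationary distribution $\pi$ of $P$ and every full matching $x^*$,*
$$1-\pi(x^*)\le\frac{M^{7N^2}}{w(x^*)}\Big(\theta+\sum_{x\text{ full},\ x\ne x^*}w(x)\Big).$$

*Proof.* A full matching changes only when someone deviates. To compensate for this slowness, put $h(y)=\theta$ if $y$ is full and $h(y)=1$ otherwise. Let
$$\nu(y)=h(y)\pi(y),\qquad Z=\sum_y\nu(y).$$
By stationarity, the flows out of and into any set $U$ of states are equal:
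$$\sum_{y\in U}\pi(y)P(y,U^c)=\sum_{y\notin U}\pi(y)P(y,U).\tag{3}$$

*Upper bound.* For a matching $x$, let $U_x=\{y:y\supseteq x\}$. Suppose $x\neq\varnothing$, and fix $(n,i)\in x$.

- **Leaving.** If $y\in U_x$, then $P(y,U_x^c)\ge h(y)/M$. Indeed, if $y$ is full, player $n$ deviates with probability $\theta$. If $y$ is not full, a given discontent player chooses arm $i$ with probability $1/M$. Either event destroys the pair $(n,i)$.

- **Entering.** If $y\notin U_x$, then $P(y,U_x)\le h(y)\,w(x\setminus y)$. Indeed, each pair of $x\setminus y$ requires its own independent successful coin toss. If $y$ is full, the player in a given such pair must also deviate first.

Apply (3) to $U_x$, and group the states $y\notin U_x$ by $z=x\cap y$. This gives
$$\nu(U_x)\le M\sum_{z\subsetneq x}\nu(U_z)\,w(x\setminus z).\tag{4}$$
We have $\nu(U_\varnothing)=Z$ and $w(z)w(x\setminus z)=w(x)$, and the sum has fewer than $2^N$ terms. Induction on $|x|$ therefore yields
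$$\nu(x)\le\nu(U_x)\le(2^NM)^{|x|}\,w(x)\,Z.\tag{5}$$

*Lower bound.* We claim that every state $y$ satisfies
$$w(x^*)\,\nu(y)\le NM^{N^2+N}\,\nu(x^*).\tag{6}$$
The chain leaves $x^*$ with probability at most $N\theta$. So (3), applied to $\{x^*\}$, gives
$$\pi(y)P(y,x^*)\le N\nu(x^*)\qquad(y\ne x^*).\tag{7}$$
If $N=1$, then $P(y,x^*)\ge h(y)w(x^*)/M$ for all $y\neq x^*$, and (6) follows.

Now let $N\ge2$. Given $y\ne\varnothing$, pick $(n,i)\in y$. Send all discontent players to arm $i$, or, if there are none, send one player other than $n$ there. Let everyone else stay. These choices have probability at least $h(y)M^{-N}$, because $1-\theta\ge1/M$. They lead with certainty to a matching $y'\subsetneq y$. Hence
$$\nu(y')=\pi(y')\ge\pi(y)P(y,y')\ge M^{-N}\nu(y).$$
At most $N$ such steps reach $\varnothing$, so $\nu(y)\le M^{N^2}\pi(\varnothing)$ for every $y$. Since $P(\varnothing,x^*)=M^{-N}w(x^*)$, inequality (7) at $\varnothing$ proves (6).

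*Conclusion.* Put $A=(2^NM)^N$ and $B=N(M+1)^NM^{N^2+N}$. Summing (6) over $y$ and using $\nu(x^*)\le\theta$ gives
$$Z\le B\theta/w(x^*).$$
The states that are not full have total $\pi$-mass at most $Z$. By (5), each full $x$ has
$$\pi(x)=\nu(x)/\theta\le AB\,w(x)/w(x^*).$$
Add these bounds, and note that $AB\le M^{2N^2+4N+1}\le M^{7N^2}$. ∎

## 4. Proof of the theorem

**Step 1: the chain at the true means.** Let $P=P_\mu$, and let $x^*$ be the full matching given by $a^*$. Then $w(x^*)=\rho\,\varepsilon^\Gamma$. There are at most $M^N$ other full matchings, and each has $w(x)\le\varepsilon^{\Gamma+\Delta}$. Condition (2) implies $\theta\le1/2$, so the lemma and (2) give
$$\pi(x^*)>1/2$$
for every stationary distribution $\pi$. In particular, every closed class contains $x^*$, so $x^*$ is reachable from every state. Fix a stationary $\pi$, and write $p=\pi(x^*)=\frac12+3\gamma$ with $\gamma>0$.

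**Step 2: an inequality for all nearby chains.** Let $f$ be the indicator of $x^*$. Let $g(x)$ be $p$ times the expected time to hit $x^*$ from $x$ under $P$, with $g(x^*)=0$. Put $G=\max g<\infty$.

Conditioning on the first step shows that $Pg-g=f-p$ away from $x^*$. Both sides have $\pi$-mean zero, so they also agree at $x^*$.

The matrix $P_u$ is continuous in $u$. Hence there is $0<\eta<\min_{n,i}\mu_{n,i}$ such that, at every state,
$$f\ \ge\ \tfrac12+2\gamma+P_ug-g\qquad\text{whenever }\max_{n,i}|u_{n,i}-\mu_{n,i}|<\eta.\tag{8}$$
Call an epoch *good* if all its estimates are defined and have error less than $\eta$.

**Step 3: late epochs are good.** Fix $n$ and $i$. Let $I_t$ indicate that player $n$ is alone on arm $i$ at turn $t$. For either choice of sign, the variables
$$Y_t^\pm=I_t\big(\pm(r_{n,i}(t)-\mu_{n,i})-\eta\big)$$
are i.i.d. over the exploration turns. They have negative mean and a moment generating function that is finite near $0$. So $\mathbb Ee^{\lambda Y_t^\pm}\le e^{-\kappa}$ for some $\lambda,\kappa>0$, which we choose to work for all $n$, $i$ and both signs.

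If the estimate after $s$ exploration turns is undefined or has error at least $\eta$, then one of the two sums $\sum Y_t^\pm$ over these turns is nonnegative. By Markov's inequality, this has probability at most $2e^{-\kappa s}$.

Let $W_k=\{\lceil k/2\rceil,\dots,k\}$. The estimates of an epoch $j\in W_k$ use $s\ge(j/2)^{1+\delta}\ge(k/4)^{1+\delta}$ turns. Therefore
$$\mathbb P(\text{some epoch in }W_k\text{ is not good})\le2NMk\,e^{-\kappa(k/4)^{1+\delta}}.\tag{9}$$

**Step 4: the optimum wins the vote.** Consider a good epoch with estimates $u$. Let $X_1,\dots,X_\ell$ be the states after the turns of its GoT phase, and put
$$\xi_t=P_ug(X_t)-g(X_{t+1})\qquad(1\le t<\ell).$$
Summing (8) at $X_1,\dots,X_{\ell-1}$ and telescoping gives
$$\sum_{t\le\ell}f(X_t)\ \ge\ (\tfrac12+2\gamma)\,\ell-(1+G)+\sum_{t<\ell}\xi_t.\tag{10}$$
In epochs that are not good, put $\xi_t=0$.

The estimates are determined before each GoT phase begins. So the $\xi_t$ of all epochs, taken in time order, are martingale differences bounded by $G$. Let $S$ be their sum over the epochs in $W_k$, and let $L\ge(k/2)^{1+\delta}$ be the total length of those GoT phases. The Azuma–Hoeffding inequality gives
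$$\mathbb P(S\le-\gamma L)\le e^{-\gamma^2L/(2G^2)}.\tag{11}$$

Since $\delta>0$, we have $(1+G)k\le\gamma L$ for large $k$. For such $k$, suppose that neither of the events in (9) and (11) occurs. Summing (10) over $W_k$ shows that the state is $x^*$ after more than $L/2$ of the $L$ turns. Each player $n$ is then content with $a_n^*$ in a strict majority of these turns, so epoch $k$ exploits $a^*$.

Thus the probability $e_k$ that epoch $k$ fails to exploit $a^*$ satisfies $e_k\le\exp(-\Omega(k^{1+\delta}))$. In particular,
$$\sum_k2^ke_k<\infty.$$

**Step 5: summing the regret.** If $K$ epochs start by time $T$, then $c_3(2^K-2)\le T$. So $K\le\Lambda:=\log_2(T/c_3+2)$. In (1), each turn costs at most $J_1$, and a turn at $a^*$ costs nothing. Hence
$$\bar R(T)\le J_1\sum_{k\le K}\big((c_1+c_2)k^\delta+2+c_32^ke_k\big)\le J_1(c_1+c_2)\Lambda^{1+\delta}+O(\Lambda).$$
Since $J_1\le N\max_{n,i}\mu_{n,i}$ and $\delta>0$, the theorem follows. ∎

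## 5. Two complements

Neither remark is needed for the proof above.

**The condition on $c$.** In [2], the threshold $\Gamma=\Gamma(u)$ is computed from the estimates. The description of the dynamics there asks for $c\ge\Gamma(u)$, and the analysis assumes $c>\Gamma(u)$.

Our hypothesis is no stronger: if a fixed $c>0$ satisfies even $c\ge\Gamma(u)$ for all $u$ near $\mu$, then $c>\Gamma(\mu)$. This is clear if $\Gamma(\mu)=0$. Otherwise some player $n$ has a best arm $i\ne a_n^*$. Slightly increasing $\mu_{n,i}$ leaves $J_1$ unchanged and strictly increases $\Gamma$.

The threshold is also sharp for Step 1. If $0<c<\Gamma$, then (5) and $Z\le1$ give $\pi(x^*)\le A\rho\,\varepsilon^{\Gamma-c}$, which tends to $0$ with $\varepsilon$.

**Markovian rewards.** The proof also covers the extension in [2, Section VI], again assuming a unique optimum. There the rewards of each pair $(n,i)$ follow an independent ergodic chain $Q$ on a finite set of positive numbers. The chain advances when player $n$ is alone on arm $i$, and $\mu_{n,i}$ is its stationary mean. Only (1) and Step 3 need attention.

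Let $R_t$ be the reward on offer to this pair at turn $t$. Put $\psi(r)=r-\mu_{n,i}$ and $\phi=\sum_{m\ge0}Q^m\psi$. The series converges by ergodicity, and $\psi=\phi-Q\phi$. Hence
$$I_t(R_t-\mu_{n,i})=\phi(R_t)-\phi(R_{t+1})+D_t,\qquad D_t=I_t\big(\phi(R_{t+1})-Q\phi(R_t)\big),$$
where the $D_t$ are bounded martingale differences. Summing over all turns and taking expectations shows that (1) holds up to $O(1)$.

Now sum over the $s$ exploration turns of the first $j$ epochs. In these turns, $I_t=1$ with a fixed probability $\beta>0$, independently of the past. The $\phi$ terms telescope within each phase, so
$$\sum Y_t^\pm=-\eta\beta s+O(j)+\sum\big(\pm D_t-\eta(I_t-\beta)\big).$$
The last sum consists of $s$ bounded martingale differences, and $j=o(s)$. The Azuma–Hoeffding inequality therefore gives (9) for large $k$, with a different $\kappa>0$. The rest of the proof is unchanged.
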